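\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}

\title{Finite rank Bratteli diagrams: a short proof of the structure theorem for invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bezuglyi, Kwiatkowski, Medynets, and Solomyak describing the ergodic invariant measures, finite or regular infinite, on a Bratteli diagram of finite rank. Each vertex is assigned to the measure that gives the largest finite mass to the cylinders ending there. A comparison lemma shows that a typical path of each measure eventually meets only the vertices assigned to that measure. This bounds the number of ergodic measures and separates their supports, for finite and infinite measures at once. The same lemma gives the unique ergodicity of the supporting subdiagrams.
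\end{abstract}

\noindent{\small MSC: 37B05, 37A20, 37A40.}

\section{Introduction}

Bratteli diagrams provide combinatorial models for minimal and aperiodic homeomorphisms of the Cantor set (\cite{HPS92}, \cite{Me06}). In these models, questions about invariant measures become questions about the tail equivalence relation on a space of paths. For diagrams with $d$ vertices on each level, the basic result is due to Bezuglyi, Kwiatkowski, Medynets, and Solomyak \cite[Theorem 3.3]{BKMS13}. Up to scalars, there are at most $d$ ergodic measures that are finite and positive on some clopen set, and each of them is extended from a simple subdiagram. After a telescoping, the ergodic probability measures come from disjoint, uniquely ergodic subdiagrams whose towers have masses bounded below. Our goal is a short and self-contained proof of this whole theorem.

The proof in \cite{BKMS13} has several stages. A block-triangular form is derived from the finiteness of the set of minimal components \cite{BKM09}. The measures on each block are counted by combining a description in terms of nested cones \cite{BKMS10} with a theorem of Pullman \cite{Pul71}. The supports are separated by the differentiation theorem for measures. Finally, the construction is repeated inside each subdiagram to obtain unique ergodicity.

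Other approaches are known. For probability measures one can take limits of the uniform distributions on towers, as in the ergodic method of Vershik and Kerov \cite{VK81}. Related descriptions use the ``clean'' diagrams of \cite{BDM10} and the decreasing polytopes of \cite{BKK19}. Infinite measures then need a separate reduction. Fisher and Talet \cite{FT25} treat them by means of a nonstationary Frobenius--Victory theorem. They also cover locally infinite measures and give a finiteness criterion, neither of which is considered here. For finite measures there is an older counterpart in the decomposition of finite nonhomogeneous Markov chains, see \cite{Bl45} and the survey \cite{So08}.

We compare the measures with each other directly. Each vertex is given to the measure for which a cylinder ending at that vertex has the largest finite mass. The resulting sets of vertices are disjoint by definition, so it only remains to see that each measure lives on its own set. The paper is organized as follows.

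In Section \ref{SecBasic} we fix the notation and obtain the block-triangular form from Ramsey's theorem. This form is used only for the two assertions of the theorem that mention it.

In Section \ref{SecStructure} we prove a comparison lemma (Lemma \ref{LemComparison}) and deduce the structure theorem (Theorem \ref{ThmMain}). The bound $d$, the disjointness, and the unique ergodicity all come from this one lemma. Beyond the elements of integration, it needs only the outer regularity of finite Borel measures and the Radon--Nikodym theorem. No convex geometry, ergodic decomposition, or ergodic, martingale, or differentiation theorem is used. The description of the supports, stated in \cite[Theorem 3.3]{BKMS13} for probability measures, is obtained for infinite measures as well.

Several ingredients are borrowed. The assignment of vertices is the maximum likelihood rule of statistics, and covering an open set by maximal cylinders is the usual first step in the differentiation of measures. The extension construction, and the selection of heavy towers along levels with summable errors, follow \cite{BKMS13}, where ratios of cylinder masses also appear. The use of Ramsey's theorem to find an idempotent is standard for finite semigroups. What appears to be new is the use of the assignment to count and separate all the measures in one step.

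\section{Bratteli diagrams: notation and block form}\label{SecBasic}

\subsection{Bratteli diagrams}

A {\it Bratteli diagram} $B$ has finite non-empty levels of vertices $V_0=\{v_0\},V_1,V_2,\ldots$ and finitely many edges from each $V_n$ to $V_{n+1}$. Every vertex emits an edge, and every vertex except $v_0$ receives one. The diagram is {\it simple} if for each $n$ there is $m>n$ such that all vertices of $V_n$ are joined by paths to all vertices of $V_m$.

Let $X_B$ be the compact metric space of infinite paths from $v_0$. For $x\in X_B$, let $v_n(x)$ be its vertex on level $n$, and let $[x]_n$ be the {\it cylinder} of paths that share their first $n$ edges with $x$. The cylinders form a countable basis of clopen sets, and any two of them are nested or disjoint. The {\it tower} of a vertex $v\in V_n$ is
$$X_v^{(n)}=\{x\in X_B: v_n(x)=v\}.$$
Two paths are {\it tail equivalent} if they differ in finitely many edges. A set is {\it invariant} if it is a union of equivalence classes. The {\it saturation} of a set is the smallest invariant set containing it.

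{\it Telescoping} to levels $0<n_1<n_2<\cdots$ keeps these levels and $V_0$, and takes the paths between consecutive retained levels as edges. It changes neither $X_B$ nor tail equivalence.

\subsection{Finite rank diagrams}

A diagram has {\it finite rank} if $\sup_n|V_n|<\infty$. Some cardinality $d$ then occurs infinitely often, so after a telescoping we may identify each $V_n$, $n\geq1$, with $\{1,\ldots,d\}$. We always do so.

For $W\subset\{1,\ldots,d\}$, let $B_W$ be the graph spanned by $v_0$ and the vertices with labels in $W$, and put
\begin{align*}
Y_W&=\{x: v_n(x)\in W\text{ for all }n\geq1\},\\
X_W&=\{x: v_n(x)\in W\text{ for all large }n\}.
\end{align*}
We call $B_W$ a {\it subdiagram} if it is itself a Bratteli diagram. In that case $Y_W$ is its path space and $X_W$ is the saturation of $Y_W$.

\begin{definition}
The diagram is in {\it block form} if $\{1,\ldots,d\}$ is partitioned into blocks $K_1,\ldots,K_m$ so that:

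(a) an edge can lead from $K_\alpha$ to $K_\beta$ only if $\alpha\leq\beta$;

(b) each block either spans no edges or is {\it positive}, which means that for every $n\geq1$ each of its vertices in $V_n$ is joined to each of its vertices in $V_{n+1}$.
\end{definition}

Let $\Lambda$ index the positive blocks, and write $Y_\alpha=Y_{K_\alpha}$ and $X_\alpha=X_{K_\alpha}$ for $\alpha\in\Lambda$. The block index never decreases along a path, so
\begin{equation}\label{EqBlocks}
X_B=\bigsqcup_{\alpha\in\Lambda}X_\alpha,\qquad Y_\alpha=X_\alpha\cap\{x:v_1(x)\in K_\alpha\}.
\end{equation}

\begin{proposition}\label{PropBlock}
Every diagram of finite rank has a telescoping in block form.
\end{proposition}

\begin{proof}
Ramsey's theorem \cite{Ra30} says that if the pairs of positive integers are colored with finitely many colors, then all pairs from some infinite set have the same color. Color the pair $k<n$ by the relation ``there is a path from $v\in V_k$ to $w\in V_n$'' on $\{1,\ldots,d\}$, and telescope to an infinite set of color $R$.

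Now $R$ describes both the edges and the paths of length two, so it is transitive. Hence ``$v=w$ or $vRw$'' is a preorder. Take its equivalence classes as blocks, numbered compatibly with the order. This gives (a). If $R$ holds for one pair in a block, then by transitivity it holds for all pairs in that block. This gives (b).
\end{proof}

Listing first the blocks that receive no edges from other blocks gives exactly the matrices of \cite[Theorem 2.6]{BKMS13}; see \cite{Th18} and \cite{FT25} for related normal forms. Block form is preserved by further telescoping.

\subsection{Invariant measures}

Let $e,e'$ be paths from $v_0$ to the same vertex. Exchanging the initial segments $e$ and $e'$ defines a homeomorphism of $X_B$. These homeomorphisms generate a countable group $\Gamma$ whose orbits are the tail equivalence classes.

\begin{definition}
An {\it invariant measure} is a non-zero $\sigma$-finite Borel measure $\mu$ on $X_B$ preserved by $\Gamma$. It is {\it ergodic} if every invariant Borel set is null or conull. It is {\it regular} if $0<\mu(U)<\infty$ for some clopen set $U$. A diagram is {\it uniquely ergodic} if it has exactly one invariant probability measure.
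\end{definition}

Finite invariant measures are regular. For any invariant $\mu$, the mass $\mu([x]_n)\in[0,\infty]$ depends only on the vertex $v_n(x)$ of level $n$. We call it the {\it $\mu$-weight} of that vertex. Since $\Gamma$ is countable, the saturation of a Borel set is Borel, and the saturation of a null set is null.

\section{Structure of Invariant Measures}\label{SecStructure}

We first recall how a measure is extended from a subdiagram.

\begin{lemma}\label{LemExtension}
Let $\nu$ be a finite invariant measure of a subdiagram $B_W$. There is exactly one invariant measure $\wh\nu$ of $B$ that is carried by $X_W$ and equals $\nu$ on $Y_W$. It is ergodic if and only if $\nu$ is.
\end{lemma}

We call $\wh\nu$ the {\it extension} of $\nu$ and, as in \cite{BKMS13}, we call $X_W$ its {\it support}.

\begin{proof}
For a vertex $u$ of $B_W$, let $T_u$ be the set of infinite paths of $B_W$ starting at $u$, and let $e_u$ be a path of $B_W$ from $v_0$ to $u$. For every path $e$ of $B$ from $v_0$ to $u$, invariance forces
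$$\wh\nu(eA)=\nu(e_uA)\qquad\text{for Borel }A\subset T_u,$$
where juxtaposition denotes concatenation. The right side does not depend on the choice of $e_u$. The countably many sets $eT_u$ cover $X_W$. Two of them meet only if they have the form $eT_u\supset efT_{u'}$ with $f$ a path of $B_W$, and then the choice $e_{u'}=e_uf$ shows that the two prescriptions agree. So the formula defines a $\sigma$-finite measure that extends $\nu$. It is invariant because the right side does not involve $e$, and the paths $e$ in the cover can be taken as long as we wish.

Saturation is a bijection from the invariant Borel sets of $B_W$ onto the invariant Borel subsets of $X_W$. It preserves null sets in both directions, which proves the last assertion.
\end{proof}

The next lemma is the core of the proof. It holds on every Bratteli diagram.

\begin{lemma}\label{LemComparison}
Let $\mu$ be ergodic and let $\nu$ be invariant. Suppose that for $\nu$-a.e.\ $x$
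\begin{equation}\label{EqComparison}
\nu([x]_n)\leq\mu([x]_n)<\infty\quad\text{for infinitely many }n.
\end{equation}
Then $\nu$ is a scalar multiple of $\mu$.
\end{lemma}

\begin{proof}
Call a cylinder $C$ {\it good} if $\nu(C)\leq\mu(C)<\infty$. Let $U$ be open. The good cylinders that are maximal among those contained in $U$ are pairwise disjoint, and by (\ref{EqComparison}) they cover $\nu$-almost all of $U$. Summing over them gives $\nu(U)\leq\mu(U)$.

On a good cylinder $\mu$ is finite, hence outer regular, so $\nu\leq\mu$ on its Borel subsets. As $\nu$ is carried by a countable disjoint union of good cylinders, $\nu\leq\mu$ on all Borel sets. Let $g=d\nu/d\mu$. Both measures are invariant, so $g\circ\gamma=g$ $\mu$-a.e.\ for every $\gamma\in\Gamma$. Thus $g$ agrees $\mu$-a.e.\ with the invariant function $\sup_\gamma g\circ\gamma$, which is a.e.\ constant by ergodicity.
\end{proof}

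We can now prove the structure theorem. Its parts are numbered as in \cite[Theorem 3.3]{BKMS13}.

\begin{theorem}\label{ThmMain}
Let $B$ have $d$ vertices on each level $n\geq1$. For (1) and (2), put $B$ in block form.

(1) The extension of a finite ergodic measure on $Y_\alpha$ is a regular ergodic measure carried by $X_\alpha$. Both finite and infinite extensions occur.

(2) Every regular ergodic measure on $X_B$ arises in this way.

(3) Up to scalar multiples, $B$ has at most $d$ regular ergodic measures.

(4) There is a telescoping of $B$ in which every regular ergodic measure $\mu$ is the extension of a finite measure from a subdiagram $B_{W_\mu}$. Thus its support is the set of paths that eventually stay in $W_\mu$. Moreover:

(4-i) the sets $W_\mu$ and $W_\nu$ are disjoint unless $\mu$ and $\nu$ are proportional;

(4-ii) there is $\delta=\delta(\mu)>0$ such that, for all $v\in W_\mu$ and $n\geq1$,
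$$\mu(X_v^{(n)})\geq\mu(X_v^{(n)}\cap Y_{W_\mu})\geq\delta;$$

(4-iii) $B_{W_\mu}$ is simple, and its only invariant probability measure is the normalized restriction of $\mu$.

(5) If a finite measure $\mu$ is an extension from a subdiagram $B_W$, then $\mu(X_v^{(n)})\to0$ as $n\to\infty$ for each $v\notin W$.
\end{theorem}

\begin{remark}
In \cite{BKMS13} the path space is a Cantor set, tail equivalence is aperiodic, the edges from $v_0$ are simple, and all measures are non-atomic. We need none of these assumptions. Equivalent points have equal mass, so a measure has atoms exactly when its extension does. The theorem therefore remains true when atomic measures are excluded.
\end{remark}

\begin{proof}
(I) {\it Statement (3).} Let $\mu_1,\ldots,\mu_k$ be pairwise non-proportional regular ergodic measures. Say that $\mu_i$ {\it owns} a vertex $v\in V_n$ if the $\mu_i$-weight of $v$ is finite and strictly larger than every finite $\mu_j$-weight of $v$ with $j\neq i$. A vertex has at most one owner. We claim that
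\begin{equation}\label{EqOwn}
\text{for $\mu_i$-a.e.\ $x$, the measure $\mu_i$ owns $v_n(x)$ for all large $n$.}
\end{equation}

The set of $x$ with $\mu_i([x]_n)<\infty$ for all large $n$ is invariant. It has positive $\mu_i$-measure by regularity, so it is $\mu_i$-conull. For $j\neq i$, the set of $x$ such that
$$\mu_i([x]_n)\leq\mu_j([x]_n)<\infty\quad\text{for infinitely many }n$$
is also invariant. By Lemma \ref{LemComparison} it is not $\mu_i$-conull, so it is $\mu_i$-null. These two facts give (\ref{EqOwn}).

For each $i$, pick one path as in (\ref{EqOwn}). On all high levels these $k$ paths pass through $k$ different vertices. Hence $k\leq d$.

\medskip
(II) {\it The sets $W_\mu$.} Now let $\mu_1,\ldots,\mu_k$ represent all the regular ergodic measures. Let $m_i$ be the restriction of $\mu_i$ to a clopen set of finite positive measure. Choose an infinite set $N$ of levels along which all the bounded sequences $m_i(X_v^{(n)})$ converge, and put
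$$W_i=W_{\mu_i}=\{v:\ \lim_{n\in N}m_i(X_v^{(n)})>0\}.$$
This set is non-empty, since the limits add up to $m_i(X_B)$. By (\ref{EqOwn}) and bounded convergence, the total $m_i$-mass of the towers of level $n$ whose vertices $\mu_i$ does not own tends to zero. So $\mu_i$ owns every vertex of $W_i$ on all high levels in $N$. Discard the finitely many other levels from $N$. Since owners are unique, (4-i) follows.

Fix $\delta>0$ such that all the positive limits exceed $2\delta$. Choose $n_1<n_2<\cdots$ in $N$ so that, for all $i$ and $\ell$,
$$m_i(X_v^{(n_\ell)})\geq2\delta\quad(v\in W_i),\qquad
\sum_{v\notin W_i}m_i(X_v^{(n_\ell)})\leq 2^{-\ell}\delta,$$
and telescope to these levels. In the new diagram $m_i(X_B\setminus Y_{W_i})\leq\delta$. Therefore
$$\mu_i(X_v^{(n)}\cap Y_{W_i})\geq m_i(X_v^{(n)})-\delta\geq\delta\qquad(v\in W_i,\ n\geq1),$$
which is (4-ii). In particular, every vertex of $B_{W_i}$ lies on a path from $Y_{W_i}$, so $B_{W_i}$ is a subdiagram.

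The vertices of $W_i$ on the new first level are owned by $\mu_i$ and so have finite $\mu_i$-weight. Hence $\mu_i(Y_{W_i})<\infty$. The invariant set $X_{W_i}$ has positive measure and is therefore conull. By Lemma \ref{LemExtension}, $\mu_i$ is the extension of its restriction $\ov\mu_i$ to $Y_{W_i}$, and $\ov\mu_i$ is ergodic.

\medskip
(III) {\it Statement (4-iii).} In this step all paths, cylinders, and towers are those of $B_{W_i}$. Every tower has $\ov\mu_i$-mass at least $\delta$.

Let $\nu$ be an invariant probability measure of $B_{W_i}$. If a tower of level $n$ consists of $h$ cylinders of that level, then each such cylinder $C$ satisfies
\begin{equation}\label{EqUnique}
\delta\,\nu(C)\leq\delta/h\leq\ov\mu_i(C)<\infty.
\end{equation}
Lemma \ref{LemComparison}, applied to $\ov\mu_i$ and $\delta\nu$, shows that $\nu$ is proportional to $\ov\mu_i$.

To prove simplicity, fix a vertex $u$. Let $R_n$ be the union of the towers of level $n$ whose vertices can be reached from $u$. The sets $R_n$ increase to an invariant set of positive measure, which must be conull. For large $n$ the complement of $R_n$ thus has mass less than $\delta$, and so it contains no tower. Hence $u$ is joined to every vertex of every high level. As levels are finite, $B_{W_i}$ is simple.

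\medskip
(IV) {\it Statements (1) and (2).} Let $\nu$ be a finite ergodic measure on $Y_\alpha$. Its extension is ergodic by Lemma \ref{LemExtension}. It is regular because, by (\ref{EqBlocks}), it gives mass $\nu(Y_\alpha)$ to the clopen set $\{x:v_1(x)\in K_\alpha\}$.

For examples, take $d=2$ with single edges from $v_0$. Between later levels put $a\geq2$ edges $1\to1$, one edge $1\to2$, and $b\geq2$ edges $2\to2$. The extension of the uniform probability measure on $Y_{\{2\}}$ has mass $1+\sum_{n\geq1}a^{n-1}b^{-n}$, which is finite exactly when $a<b$.

Conversely, let $\mu$ be regular and ergodic. By (\ref{EqBlocks}) it is carried by a single $X_\alpha$. This set is the saturation of $Y_\alpha$, so $\mu(Y_\alpha)>0$. By regularity, some $x\in X_\alpha$ lies in a clopen set of finite measure. For large $n$ the vertex $v_n(x)$ lies in $K_\alpha$ and has finite weight. It is joined to all vertices of $K_\alpha$ on level $n+1$, so they have finite weight too. The finitely many cylinders ending at them cover $Y_\alpha$, whence $\mu(Y_\alpha)<\infty$. Lemma \ref{LemExtension} now gives (2).

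\medskip
(V) {\it Statement (5).} For $v\notin W$, the indicator of $X_v^{(n)}$ tends to zero at every point of $X_W$. Since $X_W$ carries the finite measure $\mu$, bounded convergence applies.
\end{proof}

Inequality (\ref{EqUnique}) also gives directly the form of Boshernitzan's criterion \cite{Bos92} that is derived in \cite{BKMS13} for diagrams of {\it exact finite rank}.

\begin{corollary}
Suppose that an ergodic probability measure $\mu$ gives mass at least $\delta>0$ to every tower on infinitely many levels. Then $B$ is uniquely ergodic.
\end{corollary}

\begin{proof}
As in (\ref{EqUnique}), every invariant probability measure $\nu$ satisfies $\delta\nu(C)\leq\mu(C)$ for all cylinders $C$ of those levels. Apply Lemma \ref{LemComparison}.
\end{proof}

\section{Conclusion}

Besides reproving the structure theorem, the argument shows the following.

\begin{itemize}
\item The count of the ergodic measures and the description of their supports do not depend on the block form, even for infinite measures.

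\item The separation (\ref{EqOwn}) needs neither telescoping nor finite rank. It holds for every finite family of pairwise non-proportional regular ergodic measures on any Bratteli diagram.

\item In finite rank, a single telescoping gives disjoint, simple, uniquely ergodic supporting subdiagrams for the finite and the regular infinite ergodic measures together.
\end{itemize}

\end{document}
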